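\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newcommand{\e}{\mathbb{E}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\NK}{N\!K}
\newcommand{\ed}{\mathsf{e}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\tr}{tr}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]

\begin{document}

\title{On the Maximum Fitness in the $\NK$ Model\\ with Arbitrary Neighborhoods}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Chen and Tang proved that the $\NK$ model has the same limiting free energy and maximum fitness as the random energy model (REM) when the neighborhoods are adjacent, the fitness components are Gaussian, and $K$ is proportional to $N$. We remove all three assumptions. We show that a sequence of interaction structures has the REM limits for every integrable fitness distribution if and only if it satisfies a robust form of Hall's condition. The condition holds for random neighborhoods and for all regular structures as soon as $K\to\infty$. For regular structures we also find the optimal uniform rate. For a class of distributions that includes the Gaussian, uniform and exponential laws, the expected maximum fitness per locus falls short of the REM limit by at most $\ln K/(2\beta_cK)+O(1/K)$, where $\beta_c$ is the critical inverse temperature. The block structure attains this bound.
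\end{abstract}

\tableofcontents

\section{Introduction}

In the $\NK$ model of Kauffman, Levin and Weinberger \cite{KL,KW}, the fitness of a genome with $N$ loci is a sum of $N$ random components, each of which reads one locus and $K$ others. To specify the model one must choose $K$, the distribution of the components, and the interaction structure, that is, the loci read by each component. The classical structures are the adjacent and the random neighborhoods. The block structure of Perelson and Macken \cite{PM} is another common choice. Hwang, Schmiegelt, Ferretti and Krug \cite{HSFK} review these and others, and find that the growth rate of the number of local maxima depends on the structure even for large $K$.

Less is known about the global maximum. For adjacent neighborhoods and fixed $K$, its linear growth rate was studied by Evans and Steinsaltz \cite{ES} and by Durrett and Limic \cite{DL}. Bounds on its expectation appear in \cite{Cha,KJ}. When $K=N-1$ the fitness values are independent, and the model is Derrida's random energy model (REM) \cite{Der}. Bolthausen and Kistler \cite{BK} solved a related model with a fixed number of overlapping macroscopic neighborhoods.

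The closest work to ours is that of Chen and Tang \cite{CT}. For adjacent neighborhoods, Gaussian components and $K/N\to\alpha\in(0,1]$, their Theorem 1.1 states that the free energy and the maximum fitness converge to those of the REM. The proof is a Gaussian comparison with a multi-species $p$-spin model. They ask what happens when $K\to\infty$ with $K/N\to0$, and for other distributions.

We answer both questions for the free energy and the maximum, and we do so for general interaction structures. We determine exactly which structures have the REM limits for all distributions. We then determine, up to $O(1/K)$, how far below the REM limit the maximum of a regular structure can lie.

\subsection{Model Setup and Main Results}

Write $[N]=\{1,\dots,N\}$, $\Sigma_N=\{-1,+1\}^N$ and $k=K+1$. A \emph{structure} is a list of sets $V_1,\dots,V_N\subset[N]$ with $i\in V_i$ and $|V_i|=k$. It is \emph{regular} if every locus belongs to exactly $k$ of these sets. The adjacent structure $V_i=\{i,\dots,i+K\}$ (mod $N$) is regular. So is the block structure, in which $[N]$ is partitioned into blocks of size $k$ and $V_i$ is the block containing $i$. In the random structure, the sets $V_i\setminus\{i\}$ are independent uniform $K$-subsets of $[N]\setminus\{i\}$.

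Let $\mu$ be a probability measure on $\mathbb R$ with $\int|x|\,d\mu<\infty$. For each $i$ take a table $(X_i(\omega))_{\omega\in\{-1,+1\}^{V_i}}$, with all entries of all tables independent and of law $\mu$. The fitness of $\sigma\in\Sigma_N$, the free energy at $\beta>0$, and the maximum fitness are
\[
H(\sigma)=\sum_{i=1}^NX_i(\sigma_{V_i}),\qquad F_N(\beta)=\frac1N\ln\sum_\sigma e^{\beta H(\sigma)},\qquad M_N=\frac1N\max_\sigma H(\sigma).
\]
They satisfy
\begin{equation}\label{eq:MF}
M_N\le \frac{F_N(\beta)}{\beta}\le M_N+\frac{\ln2}{\beta}.
\end{equation}

Put $\Lambda(\theta)=\ln\int e^{\theta x}d\mu$ and $\psi(\theta)=(\ln2+\Lambda(\theta))/\theta$. The REM limits are
\[
f_\mu(\beta)=\beta\inf_{0<\theta\le\beta}\psi(\theta),\qquad m_\mu=\inf_{\theta>0}\psi(\theta),
\]
and they may equal $+\infty$. Let $J(\theta)=\theta\Lambda'(\theta)-\Lambda(\theta)$, so that $\psi'=(J-\ln2)/\theta^2$. We call $\beta_c>0$ a \emph{critical point} of $\mu$ if $\Lambda$ is finite near $\beta_c$ and $J(\beta_c)=\ln2$. In that case $m_\mu=\psi(\beta_c)=\Lambda'(\beta_c)$ and
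\[
f_\mu(\beta)=\begin{cases}\ln2+\Lambda(\beta),&\beta<\beta_c,\\ \beta m_\mu,&\beta\ge\beta_c.\end{cases}
\]
For the standard Gaussian law, $\beta_c=m_\mu=\sqrt{2\ln2}$, and these are the limits in \cite{CT}.

\subsubsection{Free Energy and Maximum Fitness}

Since $i\in V_i$, a set $U$ of loci contains at most $|U|$ of the neighborhoods. This is Hall's condition. What matters is whether it survives when each neighborhood may have a bounded number of loci outside $U$. For an integer $D\ge1$, define
\[
B_D(U)=\{i:|V_i\setminus U|\le D\},\qquad \Delta_N(D)=\frac1N\max_{U\subset[N]}\bigl(|B_D(U)|-|U|\bigr)\ge0.
\]

\begin{theorem}\label{thm:limit}
For any sequence of structures with $N\to\infty$, the following are equivalent.
\begin{enumerate}[(i)]
\item $\Delta_N(D)\to0$ for every fixed $D$.
\item For every $\mu$ with finite mean and every $\beta>0$,
\[
\lim_{N\to\infty}\e F_N(\beta)=f_\mu(\beta)\quad\text{and}\quad\lim_{N\to\infty}\e M_N=m_\mu .
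\]
\item $\e M_N\to m_\mu$ for every Bernoulli law $\mu$.
\end{enumerate}
When these hold and the limits are finite, $F_N(\beta)$ and $M_N$ converge in $L^1$.
\end{theorem}

\begin{corollary}\label{cor}
Let $K\to\infty$ at any rate. Then (ii) holds for every sequence of regular structures. It also holds for the random structure, with $\e$ including the average over the neighborhoods.
\end{corollary}

\begin{remark}
Some condition on the structure is needed even for Gaussian components and $K$ proportional to $N$. Suppose that $V_i\subset\{i\}\cup[k]$ for all $i$, as in the star structure of \cite{HSFK}. Then $\Delta_N(1)\ge1-k/N$. For fixed $\sigma_{[k]}$, the maximum of $H$ is a sum of $N$ independent maxima of at most two standard Gaussians. Gaussian concentration gives $\e M_N\le\pi^{-1/2}+\sqrt{2k\ln2/N}$, which stays strictly below $\sqrt{2\ln2}$ when $k\le N/4$.
\end{remark}

\subsubsection{The Optimal Rate for Regular Structures}

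One always has $\e M_N\le m_\mu$. Our second result identifies the largest possible gap among regular structures. Recall that $\mu$ satisfies a Poincar\'e inequality if $\Var_\mu(g)\le C\int (g')^2d\mu$ for some $C$ and all smooth $g$. This holds for every log-concave density \cite{Bob}.

\begin{theorem}\label{thm:rate}
Let $\mu$ have a finite mean and a critical point $\beta_c$. Assume that either
\begin{enumerate}[(a)]
\item $\Lambda(\theta)<\infty$ for some $\theta>2\beta_c$, or
\item $\mu$ satisfies a Poincar\'e inequality.
\end{enumerate}
There is a constant $C=C(\mu)$ such that for all $N\ge k\ge1$ and every regular structure,
\begin{equation}\label{eq:lower}
\e M_N\ge m_\mu-\frac{\ln k}{2\beta_ck}-\frac Ck .
\end{equation}
Whenever $k$ divides $N$, the block structure satisfies
\begin{equation}\label{eq:upper}
\e M_N\le m_\mu-\frac{\ln k}{2\beta_ck}+\frac Ck .
\end{equation}
For each $\beta>\beta_c$, both bounds hold with $F_N(\beta)/\beta$ in place of $M_N$ and $C=C(\mu,\beta)$.
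\end{theorem}

The theorem covers the Gaussian, exponential and negative exponential laws, and every bounded law with mass less than $1/2$ at the top of its support. In the setting of \cite{CT} it gives $\e M_N=\sqrt{2\ln2}-O(\ln N/N)$.

\begin{remark}
Thus the block structure minimizes $\e M_N$ among regular structures up to $O(1/k)$. It is not always an exact minimizer. For the Bernoulli law with parameter $p\to0$, we have $\e\max H=N2^kp-ap^2+O(p^3)$, where $a$ counts the pairs of entries that no genome reads together. Take $N=4$ and $k=2$. Pairs from different tables contribute $24$ to $a$ for the block structure and $32$ for the adjacent one, so the latter has the smaller expected maximum.
\end{remark}

\subsection{Open Problems}

\begin{enumerate}
\item Does Theorem \ref{thm:rate} hold for every integrable law with a critical point? We use (a) and (b) only in Lemma \ref{lem:onedim}.
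\item For Gaussian components, is the block structure an exact minimizer of $\e M_N$ among regular structures?
\item Theorem \ref{thm:limit} concerns all laws at once. Which structures have the REM limits for the Gaussian law alone?
\end{enumerate}

\subsection{Structure of the Paper}

The second moment argument in \cite{CT} reaches $\beta_c$ only for $\alpha\ge3-2\sqrt2$. In Section \ref{sec:moment} we replace it by a fractional moment bound in the spirit of Gallager \cite{Gal}, applied after grouping the overlap patterns into containers. A greedy choice of containers gives Theorem \ref{thm:limit} in Section \ref{sec:limit}.

Theorem \ref{thm:rate} needs a much smaller family of containers, which we build in Section \ref{sec:cont}. In Section \ref{sec:rate} we plant a fit genome whose components are steered so that their sum over each container fluctuates little. The cost of steering produces the term $\ln k/(2\beta_ck)$. We then remove the planting by a coupling whose loss is linear in the relative entropy.

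Graph containers are due to Kleitman and Winston \cite{KWi} and Sapozhenko \cite{Sap}; see \cite{Park} for a survey. Sequential couplings controlled by entropy go back to Marton \cite{Mar} and Talagrand \cite{Tal}. Planted models were recently used to bound suprema from below, up to constant factors, by Zadik \cite{Zad} and by Liu and Zadik \cite{LZ}.

\section{Fractional Moment Method}\label{sec:moment}

Write $X(\sigma)=(X_i(\sigma_{V_i}))_{i\le N}$, let $\one$ be the all-plus genome, and set
\[
A(\tau)=\{i:\tau_j=+1\text{ for all }j\in V_i\}.
\]
The vector $X(\tau)$ agrees with $X(\one)$ on $A(\tau)$, and its other coordinates are independent of $X(\one)$. A family $\mathcal P$ of pairs $(B,U)$ of subsets of $[N]$ is a \emph{cover} if for every $\tau\in\Sigma_N$ it contains a pair such that $A(\tau)\subset B$ and $\tau=+1$ on $U$.

Let $\ell_i(x_1,\dots,x_i)$, $i\le N$, be positive functions with $\int\ell_i\,\mu(dx_i)=1$, and put $\ell_B=\prod_{i\in B}\ell_i$. Then $\nu=\ell_{[N]}\,\mu^{\otimes N}$ is a probability measure. Define
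\begin{equation}\label{eq:Y}
Y=2^{-N}\sum_\sigma\ell_{[N]}(X(\sigma)).
\end{equation}
This is the density of the tables in the \emph{planted model}, in which $\sigma$ is uniform, the entries read by $\sigma$ have joint law $\nu$, and the other entries are independent with law $\mu$.

\begin{lemma}\label{lem:moment}
For every cover $\mathcal P$, every $\rho\in(0,1)$ and every $G\in L^1(\nu)$,
\[
\e[Y\ln Y]\le\e_\nu G+\frac1\rho\ln\sum_{(B,U)\in\mathcal P}2^{-\rho|U|}\Bigl(\e_\nu\bigl[(\ell_Be^{-G})^{\rho/(1-\rho)}\bigr]\Bigr)^{1-\rho}.
\]
\end{lemma}

\begin{proof}
Multiplying all genomes coordinatewise by a fixed one permutes the entries of each table. Hence $\e[Y\ln Y]=\e[\ell_{[N]}(X(\one))\ln Y]$. Let $\varphi_A$ be the density of the marginal of $\nu$ on the coordinates in $A$, with respect to $\mu^{\otimes A}$. Then $\e[\ell_{[N]}(X(\tau))\mid X(\one)]=\varphi_{A(\tau)}(X(\one))$, and Jensen's inequality gives
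\[
\e[Y\ln Y]\le\e_\nu\ln\Bigl(2^{-N}\sum_\tau\varphi_{A(\tau)}\Bigr).
\]
Under the probability measure $\ell_{[N]\setminus B}\,\mu^{\otimes N}$, each coordinate in $B$ has law $\mu$ given all earlier coordinates. These coordinates are therefore i.i.d., and
\[
\e_\nu[\varphi_A/\ell_B]=\int\varphi_A\,\ell_{[N]\setminus B}\,d\mu^{\otimes N}=1\qquad\text{for }A\subset B.
\]
Assign each $\tau$ to one pair that covers it. At most $2^{N-|U|}$ genomes are assigned to $(B,U)$. Summing over them, the function $R_{B,U}=2^{|U|-N}\sum_\tau\varphi_{A(\tau)}/\ell_B$ satisfies $\e_\nu R_{B,U}\le1$. By Jensen's inequality and the subadditivity of $t\mapsto t^\rho$,
\[
\e_\nu\ln\sum_{\mathcal P}2^{-|U|}\ell_BR_{B,U}\le\e_\nu G+\frac1\rho\ln\sum_{\mathcal P}2^{-\rho|U|}\,\e_\nu\bigl[(\ell_Be^{-G})^\rho R_{B,U}^\rho\bigr].
\]
H\"older's inequality with exponents $1/(1-\rho)$ and $1/\rho$ finishes the proof.
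\end{proof}

To count the pairs in a cover we will use that, for $a\ge0$ and $x\ge1$,
\begin{equation}\label{eq:binom}
\sum_{j\le a}\binom nj\le x^a(1+1/x)^n\le x^ae^{n/x}.
\end{equation}

\section{Limiting Free Energy and Maximum Fitness}\label{sec:limit}

\subsection{The Upper Bound}

Let $0<\theta\le\beta$ with $\psi(\theta)<\infty$. Since $(\sum_\sigma e^{\beta H})^{\theta/\beta}\le\sum_\sigma e^{\theta H}$, we have $\e e^{N\theta F_N(\beta)/\beta}\le e^{N\theta\psi(\theta)}$. The Jensen and Markov inequalities give
\[
\e F_N(\beta)\le\beta\psi(\theta),\qquad\e\bigl(F_N(\beta)/\beta-\psi(\theta)\bigr)_+\le\frac1{N\theta}.
\]
By \eqref{eq:MF}, the same bounds hold with $M_N$ in place of $F_N(\beta)/\beta$, for every $\theta>0$. Hence $\e F_N(\beta)\le f_\mu(\beta)$ and $\e M_N\le m_\mu$ for every structure. The second inequality also shows that convergence of the means to these values, when they are finite, implies convergence in $L^1$.

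\subsection{Proof of Theorem \ref{thm:limit}}

Clearly (ii) implies (iii). We prove that (i) implies (ii) in three steps, and then that (iii) implies (i).

\medskip\noindent\textbf{Step 1: a cover.}
Fix $D$. Given $\tau$, start from $U=\emptyset$. While some $i\in A(\tau)$ has $|V_i\setminus U|>D$, add $V_i$ to $U$. This stops after at most $N/D$ steps. At that point $A(\tau)\subset B_D(U)$ and $\tau=+1$ on $U$. The resulting pairs $(B_D(U),U)$ form a cover. Each is determined by the indices chosen, so by \eqref{eq:binom} there are at most $(eD)^{N/D}$ of them.

\medskip\noindent\textbf{Step 2: finitely supported $\mu$.}
Let $\beta_c=\sup\{\theta:J(\theta)<\ln2\}\in(0,\infty]$. Fix $\beta<\theta<\beta_c$, so that $\psi(\theta)\le\psi(\beta)$. Apply Lemma \ref{lem:moment} with $\ell_i=e^{\beta x_i-\Lambda(\beta)}$, $G=0$ and $\rho=1-\beta/\theta$. We have
\[
\bigl(\e_\nu\ell_B^{\rho/(1-\rho)}\bigr)^{1-\rho}=\exp\Bigl(|B|\Bigl(\frac\beta\theta\Lambda(\theta)-\Lambda(\beta)\Bigr)\Bigr)\le2^{\rho|B|},
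\]
and therefore
\[
\frac1N\e[Y\ln Y]\le\frac{\ln(eD)}{\rho D}+\Delta_N(D)\ln2 .
\]
Letting $N\to\infty$ and then $D\to\infty$, we get $\e[Y\ln Y]=o(N)$ from (i).

The event $\{Y\ge1/2\}$ has probability at least $1/2$ under $Y\,d\p$. The data processing inequality for relative entropy thus gives
\[
\e[Y\ln Y]\ge-\tfrac12\ln\p(Y\ge1/2)-\ln2 ,
\]
so $\p(Y\ge1/2)\ge e^{-o(N)}$. Note that $N^{-1}\ln Y=F_N(\beta)-\ln2-\Lambda(\beta)$. Changing one of the $N$ tables changes $F_N(\beta)$ by $O(1/N)$, so the bounded differences inequality gives $\p(F_N(\beta)\ge\e F_N(\beta)+t)\le e^{-cNt^2}$ for $t>0$. Comparing the two probabilities and using the upper bound, we obtain $\e F_N(\beta)\to\ln2+\Lambda(\beta)=f_\mu(\beta)$.

If $\beta_c<\infty$, then on $[\beta_c,\infty)$ the function $f_\mu$ is the tangent line to $\ln2+\Lambda$ at $\beta_c$. The convexity of $\e F_N$ gives $\liminf\e F_N\ge f_\mu$ there too.

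\medskip\noindent\textbf{Step 3: general $\mu$.}
Let $X\sim\mu$, and let $\mu_n$ be the law of $\e[X\mid\mathcal G_n]$, where the finite $\sigma$-fields $\mathcal G_n$ increase to $\sigma(X)$. The free energy is convex in the entries, so its mean under $\mu$ is at least its mean under $\mu_n$. By Step 2, $\liminf_N\e F_N(\beta)\ge\sup_nf_{\mu_n}(\beta)$.

The functions $\psi_n$ associated with $\mu_n$ are continuous and at least $\theta^{-1}\ln2+\e X$. They increase to $\psi$ by Jensen's inequality and Fatou's lemma. If $f_{\mu_n}(\beta)\le\beta c$ for all $n$, then the sets $\{\theta\in(0,\beta]:\psi_n(\theta)\le c\}$ are nonempty, compact and nested. A common point shows that $f_\mu(\beta)\le\beta c$. Hence $\sup_nf_{\mu_n}(\beta)=f_\mu(\beta)$, which proves the first limit in (ii). Finally, \eqref{eq:MF} gives $\liminf\e M_N\ge m_\mu-\beta^{-1}\ln2$ for every $\beta$, which proves the second.

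\medskip\noindent\textbf{Step 4: (iii) implies (i).}
Suppose that (i) fails. Then there are $D$ and $\delta>0$ such that, along a subsequence, some $U$ and $B=B_D(U)$ satisfy $|B|-|U|\ge\delta N$. Let $\mu$ be Bernoulli with a small parameter $p=e^{-u}<1/2$. It has a critical point, and $m=m_\mu$ satisfies
\[
\ln2=J(\beta_c)=m\ln\frac mp+(1-m)\ln\frac{1-m}{1-p}\le mu-\ln(1-p).
\]
Put $H_B(\sigma)=\sum_{i\in B}X_i(\sigma_{V_i})$. For fixed $\sigma_U$, this is at most a sum of $|B|$ independent variables, each the maximum of at most $2^D$ entries. At $\theta=u-\ln(2^Du)>0$, each of them has moment generating function at most $1+2^Dpe^\theta=1+1/u$. Summing over $\sigma_U$ gives $\theta\,\e\max H_B\le|U|\ln2+N/u$. Therefore, uniformly along the subsequence,
\[
\frac uN\bigl(\e\max H_B-m|B|\bigr)\le-\delta\ln2+o(1)\qquad\text{as }u\to\infty .
\]
Fix $u$ so large that $\e\max H_B\le m|B|-cN$ for some $c>0$. For $t>0$,
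\[
\beta_c\max H\le t\max H_B+\ln\sum_\sigma e^{\beta_cH(\sigma)-tH_B(\sigma)}.
\]
Since $\Lambda''\le1/4$, we have $\Lambda(\beta_c-t)\le\Lambda(\beta_c)-tm+t^2/8$. Taking expectations and using Jensen's inequality, we get $\beta_c\e M_N\le\beta_cm-ct+t^2/8$. The choice $t=4c$ shows that (iii) fails. \qed

\subsection{Proof of Corollary \ref{cor}}

Let $n_j$ be the number of neighborhoods containing $j$. Counting incidences gives $(k-D)|B_D(U)|\le\sum_{j\in U}n_j$, so
\[
\Delta_N(D)\le\frac Dk+\frac1{kN}\sum_j|n_j-k| .
\]
The last term vanishes for regular structures. For the random structure, $n_j-1$ is binomial with mean $K$, so this term has expectation at most $k^{-1/2}$. Every subsequence then has a further subsequence along which (i) holds almost surely. Apply Theorem \ref{thm:limit} conditionally on the structure. The conditional means of $M_N$ and $F_N(\beta)/\beta$ are at least $\int x\,d\mu$, so Fatou's lemma and the upper bound complete the proof. \qed

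\section{Containers for Regular Structures}\label{sec:cont}

From now on the structure is regular. In this section $C$ denotes absolute constants. Consider the bipartite graph with $N$ \emph{components} and $N$ \emph{loci}, in which component $i$ is joined to the loci in $V_i$. It is $k$-regular and has $n=2N$ vertices. For a vertex set $S$, let $\ed(S)$ be the number of edges inside $S$, and let $\deg_S(v)$ be the number of neighbors of $v$ in $S$. Summing degrees over $S$ and over $S^c$ gives
\begin{equation}\label{eq:edges}
\ed(S^c)=\ed(S)+k(N-|S|).
\end{equation}
Define $\kappa(S)=(\ed(S)+\ed(S^c))/k$. Adding or removing one vertex changes $\kappa$ by at most one.

\subsection{A Packing Estimate}

The sets with small $\kappa$ can be approximated by a family of size $e^{O(N/k)}$. It is essential for us that no factor $\ln k$ appears in the exponent. The proof predicts a set from a random sample, an idea familiar from Haussler's packing lemma \cite{Hau}.

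\begin{lemma}\label{lem:net}
For every $\gamma>0$ there is a family $\mathcal N_\gamma$ of at most $e^{CN/k}$ vertex sets such that each $S$ with $\kappa(S)\le\gamma$ satisfies $|S\triangle T|\le12\gamma$ for some $T\in\mathcal N_\gamma$.
\end{lemma}

\begin{proof}
We may assume $\gamma<n/12$. Let $\mathcal N_\gamma$ be a maximal family of sets with $\kappa\le\gamma$ whose pairwise distances exceed $12\gamma$. We only need to bound its size.

Let $S$ be uniform in $\mathcal N_\gamma$, let $v_1,v_2,\dots$ be independent uniform vertices, and put $b_t=1_S(v_t)$. Let $S_t$ consist of the vertices that have a neighbor among $v_1,\dots,v_t$ and whose first such neighbor is not in $S$. Given that it exists, the first sampled neighbor of a vertex is uniform among its neighbors. It leads to a wrong prediction only if the edge between them lies inside $S$ or inside $S^c$. Thus
\[
p_t:=\frac1n\e|S_t\triangle S|\le e^{-tk/n}+\frac{2\gamma}n .
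\]
Let $s=\lceil(n/k)\ln(n/\gamma)\rceil$. With probability at least $1/2$ we have $|S_s\triangle S|\le6\gamma$, and then $S$ is the unique member of $\mathcal N_\gamma$ closest to $S_s$. Writing $\mathsf H$ for Shannon entropy, Fano's inequality gives
\[
\tfrac12\ln|\mathcal N_\gamma|-\ln2\le\mathsf H(b_1,\dots,b_s\mid v_1,\dots,v_s).
\]
The bit $b_{t+1}$ differs from $1_{S_t}(v_{t+1})$ with probability $p_t$, and the binary entropy of $p$ is at most $2\sqrt p$. By the chain rule, the right side is at most
\[
2\sum_{t=0}^{s-1}\sqrt{p_t}\le2\sum_{t\ge0}e^{-tk/(2n)}+2s\sqrt{2\gamma/n}\le\frac{Cn}k ,
\]
because $\sqrt x\ln(1/x)$ is bounded on $(0,1)$ and $n/k\ge2$.
\end{proof}

\subsection{Construction of the Cover}

Let $P$ be the doubly stochastic matrix with entries $P_{ij}=1_{V_i}(j)/k$, and put
\[
Q=\Id-(1-1/k)PP^{\top}.
\]

\begin{proposition}\label{prop:cover}
Let $D$ be an integer with $3\le D\le k/8$, and set $g_l=2^lDN/k$. There is a cover $\bigcup_{l\ge0}\mathcal P_l$ such that $|\mathcal P_l|\le\exp(Cg_l\ln D/D)$ and every $(B,U)\in\mathcal P_l$ satisfies
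\[
|B|-|U|\le2g_0-\frac{g_l}2,\qquad 1_B^{\top}Q1_B\le Cg_l .
\]
\end{proposition}

\begin{proof}
Given $\tau$, let $I$ consist of the components in $A(\tau)$ and the loci where $\tau=-1$. This is an independent set. Call a vertex set \emph{sparse} if it induces a graph of maximum degree at most $D$. Let $S^*$ be a largest sparse set containing $I$. Then $\ed(S^*)\le DN=kg_0$, so $|S^*|\le N+g_0$ by \eqref{eq:edges}. Let $l\ge0$ be minimal with $|S^*|\ge N-g_l$, and write $g=g_l$. By \eqref{eq:edges} and the minimality of $l$,
\[
\kappa(S^*)\le3g,\qquad |S^*|\le t_l:=N+2g_0-g/2 .
\]
We construct a set $S\supset I$ that has a short description and satisfies
\begin{equation}\label{eq:S}
|S|\le t_l,\qquad|S\triangle S^*|\le185g .
\end{equation}

\noindent\textbf{Step 1: a first container.}
Choose $T\in\mathcal N_{3g}$ with $|T\triangle S^*|\le36g$, and start from $T'=T$. While some $v\in I$ has $\deg_{T'}(v)>k/4$, delete all neighbors of $v$ from $T'$. Such a $v$ has at most $D\le k/8$ neighbors in $S^*$. So each step deletes more than $k/8$ vertices of $T\setminus S^*$ and at most $k/8$ vertices of $S^*$. Hence there are at most $288g/k$ steps, and $|T'\triangle S^*|\le36g$ throughout. At the end, set
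\[
S_0=T\cup\{v:\deg_{T'}(v)\le k/4\}\supset I .
\]
A vertex $v\notin S^*$ with $\deg_{T'}(v)\le k/4$ has at least $3k/4$ neighbors in $(S^*)^c\cup(S^*\setminus T')$. The number of such vertices is at most
\[
\frac4{3k}\bigl(2\ed((S^*)^c)+36kg\bigr)\le56g .
\]
Therefore $|S_0\triangle S^*|\le92g$.

\medskip\noindent\textbf{Step 2: shrinking it.}
Fix an order of the vertices and start from $S=S_0$. While $|S|>t_l$, the set $S$ contains $I$ and is larger than $S^*$, so it is not sparse. Take its first vertex $v$ with $\deg_S(v)>D$. If $v\notin I$, delete $v$. If $v\in I$, delete the first $D$ neighbors of $v$ in $S$. Both moves preserve $S\supset I$. In total at most $92g+D\le93g$ vertices are deleted, so the final set satisfies \eqref{eq:S}.

\medskip\noindent\textbf{Step 3: counting.}
Given $l$, the set $S$ is determined by $T$, the vertices $v$ chosen in Step 1, and the times in Step 2 at which $v\in I$. Step 2 has at most $93g$ moves, and at most $93g/D$ of them have $v\in I$. By Lemma \ref{lem:net} and \eqref{eq:binom}, the number of possible sets $S$ is at most
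\[
e^{CN/k}\cdot k^{288g/k}e^{2N/k}\cdot(eD)^{93g/D}\le\exp(Cg\ln D/D).
\]
Here we used $N/k\le g/D$ and $\ln k/k\le\ln D/D$.

\medskip\noindent\textbf{Step 4: the pair.}
Let $B$ be the set of components in $S$, let $U$ be the set of loci outside $S$, and put $(B,U)$ in $\mathcal P_l$. This pair covers $\tau$ because $I\subset S$. Also $|B|-|U|=|S|-N\le2g_0-g/2$. Let $y_j=\deg_B(j)/k\in[0,1]$ for each locus $j$. Then $y=P^\top1_B$ and $\sum_jy_j=|B|$, so
\[
1_B^\top Q1_B\le\sum_jy_j(1-y_j)+\frac Nk\le\sum_{j\notin U}y_j+\sum_{j\in U}(1-y_j)+\frac Nk=\kappa(S)+\frac Nk .
\]
By \eqref{eq:S}, this is at most $189g$.
\end{proof}

\section{Proof of the Optimal Rate}\label{sec:rate}

In this section $\mu$ is as in Theorem \ref{thm:rate}, $m=m_\mu$, and the constants $c,C>0$ depend only on $\mu$. Since $\e M_N\ge\int x\,d\mu$, we may assume in proving \eqref{eq:lower} that $k$ exceeds any given constant.

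\subsection{A Triangular Factorization}

The matrix $PP^\top$ has diagonal entries $1/k$. Its eigenvalues $\lambda$ lie in $[0,1]$ and sum to $N/k$. Thus $k^{-1}\Id\le Q\le\Id$, and we can write $Q=L\,\mathrm{diag}(d_1,\dots,d_N)L^\top$ with $L$ lower triangular, $L_{ii}=1$ and $d_i>0$. Put $r_i=1/d_i-1$.

\begin{lemma}\label{lem:matrix}
We have $0\le r_i\le1$, $LL^\top\le2Q$,
\begin{equation}\label{eq:rsum}
\sum_ir_i\le\frac Nk(\ln k+C),\qquad\sum_ir_i^{3/2}\le\frac{CN}k,
\end{equation}
and
\begin{equation}\label{eq:L}
\sum_{j:j<i}L_{ij}^2\le2r_i,\qquad\sum_{i:i>j}L_{ij}^2\le r_j,\qquad\sum_{i:i>j}|L_{ij}|\le1 .
\end{equation}
\end{lemma}

\begin{proof}
Let $\Gamma=Q^{-1}-\Id$. Its eigenvalue corresponding to $\lambda$ lies in $[0,k\lambda]$, and is at most $2\lambda$ if $\lambda\le1/2$. In particular $\Gamma\le kPP^\top$, so $\Gamma_{ii}\le1$.

If $Z$ is a Gaussian vector with covariance $Q$, then $d_i=\Var(Z_i\mid Z_1,\dots,Z_{i-1})\le1$. For $E\subset[N]$, conditioning also on $Z_{E^c}$ can only decrease these variances. The conditional covariance of $Z_E$ given $Z_{E^c}$ is $(\Id+\Gamma_{EE})^{-1}$. Hence
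\begin{equation}\label{eq:det}
\sum_{i\in E}\ln(1+r_i)\le\ln\det(\Id+\Gamma_{EE}).
\end{equation}
Taking $E=\{i\}$ gives $r_i\le1$. So $d_i\ge1/2$ and $LL^\top\le2Q$.

Split $\Gamma=\Gamma'+\Gamma''$ spectrally according to $\lambda\le1/2$ or $\lambda>1/2$, and put $R=2N/k$. Then $\tr\Gamma'\le R$, the rank of $\Gamma''$ is at most $R$, and $\tr\Gamma''_{EE}\le|E|$. By concavity, the right side of \eqref{eq:det} is at most
\[
\tr\Gamma'_{EE}+\ln\det(\Id+\Gamma''_{EE})\le R+R\ln(1+|E|/R).
\]
Take $E=\{i:r_i\ge t\}$ with $0<t\le1$. Then $x=|E|/R$ satisfies $tx/2\le1+\ln(1+x)$, which forces $x\le Ct^{-5/4}$. Integrating against $\frac32t^{1/2}dt$ gives the second bound in \eqref{eq:rsum}. By convexity in $\lambda$,
\[
\sum_i\ln(1+r_i)=-\ln\det Q=-\sum_\lambda\ln\bigl(1-(1-1/k)\lambda\bigr)\le\sum_\lambda\lambda\ln k=\frac Nk\ln k .
\]
The first bound follows, since $r\le\ln(1+r)+r^{3/2}$ on $[0,1]$.

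For \eqref{eq:L}, note first that $\sum_{j<i}L_{ij}^2d_j=Q_{ii}-d_i\le1-d_i\le r_i$. Next, $L\,\mathrm{diag}(\sqrt{d_j})$ has operator norm at most one, so $d_j(1+\sum_{i>j}L_{ij}^2)\le1$. Finally, $Q$ is diagonally dominant, because $PP^\top$ has nonnegative entries and row sums one. Gaussian elimination preserves diagonal dominance. The entries $(L_{ij})_{i\ge j}$ form the first column of a Schur complement of $Q$, divided by its diagonal entry. This gives the last inequality.
\end{proof}

\subsection{The Planted Law}

Let $\mu_\theta(dx)=e^{\theta x-\Lambda(\theta)}\mu(dx)$. Since $J'=\theta\Lambda''>0$, we can fix $a>0$ and a compact interval $\Theta\subset(0,\infty)$, in the interior of $\{\Lambda<\infty\}$, that $J$ maps diffeomorphically onto $[\ln2-a,\ln2+a]$. Under (a), we also require $2\max\Theta$ to lie in that interior.

Define the law $\nu$ of $(x_1,\dots,x_N)$ recursively. Given $x_1,\dots,x_{i-1}$, set
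\[
v_i=\sum_{j<i}L_{ij}\varepsilon_j,\qquad\bar v_i=\max(-a,\min(v_i,a)),\qquad\theta_i=J^{-1}(\ln2+\bar v_i).
\]
Draw $x_i$ from $\mu_{\theta_i}$ and put $\varepsilon_i=\theta_i(x_i-\Lambda'(\theta_i))$. In the notation of Section \ref{sec:moment}, $\ell_i=e^{\theta_ix_i-\Lambda(\theta_i)}$, so that
\begin{equation}\label{eq:info}
\ln\ell_i=J(\theta_i)+\varepsilon_i=\ln2+(L\varepsilon)_i+(\bar v_i-v_i).
\end{equation}

\begin{proposition}\label{prop:plant}
For all sufficiently large $k$, this law and the associated $Y$ in \eqref{eq:Y} satisfy
\[
\frac1N\e_\nu\sum_ix_i\ge m-\frac{\ln k}{2\beta_ck}-\frac Ck,\qquad\e[Y\ln Y]\le\frac{CN}k .
\]
\end{proposition}

\begin{proof}
The $\varepsilon_i$ are martingale differences. By the choice of $\Theta$, there is $t_0=t_0(\mu)>0$ such that
\begin{equation}\label{eq:mgf}
\e_\nu[e^{t\varepsilon_i}\mid x_1,\dots,x_{i-1}]\le e^{Ct^2}\qquad\text{for }|t|\le t_0 .
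\end{equation}
In particular $\e_\nu\varepsilon_i^4\le C$. Burkholder's inequality and \eqref{eq:L} give $\e_\nu v_i^4\le Cr_i^2$. Together with \eqref{eq:rsum}, this yields
\begin{equation}\label{eq:v}
\e_\nu|v_i|\le C\sqrt{r_i},\qquad\sum_i\e_\nu|v_i|^3\le\frac{CN}k .
\end{equation}
Let $s^2=\beta_c^2\Lambda''(\beta_c)$. Then $\e_\nu\varepsilon_j^2=\e_\nu[\theta_j^2\Lambda''(\theta_j)]\le s^2+C\sqrt{r_j}$. By orthogonality and Lemma \ref{lem:matrix},
\begin{equation}\label{eq:v2}
\sum_i\e_\nu v_i^2=\sum_j\e_\nu\varepsilon_j^2\sum_{i>j}L_{ij}^2\le\frac Nk(s^2\ln k+C).
\end{equation}

The conditional mean of $x_i$ is $\phi(\bar v_i)$, where $\phi(v)=\Lambda'(J^{-1}(\ln2+v))$. We have $\phi'(v)=1/J^{-1}(\ln2+v)$. So $\phi(0)=m$, $\phi'(0)=1/\beta_c$ and $\phi''(0)=-1/(\beta_cs^2)$. Consequently
\[
\phi(\bar v_i)\ge m+\frac{v_i}{\beta_c}-\frac{v_i^2}{2\beta_cs^2}-C|v_i|^3 .
\]
This is Taylor's formula when $|v_i|\le a$, and it holds for $|v_i|>a$ once $C$ is large. As $\e_\nu v_i=0$, the first assertion follows from \eqref{eq:v} and \eqref{eq:v2}.

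For the second, let $G=\sum_i|\bar v_i-v_i|\le a^{-2}\sum_i|v_i|^3$, so that $\e_\nu G\le CN/k$. Take the cover of Proposition \ref{prop:cover}, with $D$ to be chosen. For $(B,U)\in\mathcal P_l$ put $z=L^\top1_B$. By \eqref{eq:info},
\[
\ell_Be^{-G}\le2^{|B|}\exp\Bigl(\sum_jz_j\varepsilon_j\Bigr).
\]
Lemma \ref{lem:matrix} gives $|z_j|\le2$ and $\sum_jz_j^2\le2\cdot1_B^\top Q1_B\le Cg_l$. If $\rho\le\min(1/2,t_0/4)$, iterating \eqref{eq:mgf} yields
\[
\Bigl(\e_\nu\bigl[(\ell_Be^{-G})^{\rho/(1-\rho)}\bigr]\Bigr)^{1-\rho}\le2^{\rho|B|}e^{C\rho^2g_l}.
\]
The sum in Lemma \ref{lem:moment} is therefore at most
\[
2^{2\rho g_0}\sum_{l\ge0}\exp\Bigl[g_l\Bigl(C\frac{\ln D}D+C\rho^2-\frac{\rho\ln2}2\Bigr)\Bigr],
\]
where $C$ depends on neither $\rho$ nor $D$. Choose $\rho$ small and then $D$ large, both depending only on $\mu$, so that the coefficient of $g_l$ is at most $-\rho/4$. This choice is allowed once $k\ge8D$. Since $g_l\ge2^l$, the series is bounded by a constant. Lemma \ref{lem:moment} now gives $\e[Y\ln Y]\le\e_\nu G+2g_0+C\le CN/k$.
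\end{proof}

\subsection{Removing the Planting}

A concentration inequality, as used in Section \ref{sec:limit}, would turn the entropy bound $CN/k$ into a loss of order $k^{-1/2}$ in $M_N$. To lose only $O(1/k)$, we use that an entry needs a noticeable correction only when the earlier entries already suggest that it is planted.

\begin{lemma}\label{lem:onedim}
Let $q\in[0,1]$, and let $w$ be a mixture of the densities $d\mu_\theta/d\mu$, $\theta\in\Theta$. Put $h=1-q+qw$, $p=qw/h$ and $\Ent(h)=\int h\ln h\,d\mu$. There is a coupling of $X'\sim h\mu$ and $X\sim\mu$, depending measurably on $(q,w)$, such that
\[
\e[p(X')(X'-X)]\le C\Ent(h).
\]
\end{lemma}

\begin{proof}
Fix $y$ with $0<\mu((y,\infty))<1$. The map $\theta\mapsto\mu_\theta((y,\infty))$ is strictly increasing and $\min\Theta>0$. So the total variation distance between $h\mu$ and $\mu$ is at least $cq$, and Pinsker's inequality gives $q^2\le C\Ent(h)$.

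Assume (a). With probability $p(X')$ let $X$ be a fresh sample from $\mu$, and otherwise let $X=X'$. The law of $X$ is $(1-p)h\mu+q\mu=\mu$. Separating the cases $q\le1/2$ and $q>1/2$ shows that $p^2h\le2q^2(w^2+w)$. With $\bar x=\int x\,d\mu$,
\[
\e[p(X')(X'-X)]=\int p^2h\,(x-\bar x)\,d\mu\le2q^2\int(w^2+w)|x-\bar x|\,d\mu\le Cq^2 .
\]
The last step uses Jensen's inequality for the mixture and the condition on $2\max\Theta$.

Assume (b). Bobkov, Gentil and Ledoux \cite[Section 5]{BGL} proved that if $\mu$ satisfies a Poincar\'e inequality, then every probability measure $h\mu$ can be coupled with $\mu$ so that
\[
\e\min(|X'-X|^2,|X'-X|)\le C\Ent(h).
\]
This cost is comparable to a convex function of $X'-X$, so we may take the quantile coupling. Since $p|t|\le p^2+\min(t^2,|t|)$ for $p\in[0,1]$, it remains to bound $\e p(X')^2$. If $q>1/2$, this is at most $4q^2$. If $q\le1/2$, then $h\ge1/2$ and $qw=(h-1)+q$, so
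\[
\e p(X')^2\le2\int\frac{(h-1)^2}h\,d\mu+4q^2\le C\Ent(h).
\]
Here we used $(h-1)^2/h\le C(h\ln h-h+1)$ for $h\ge1/2$.
\end{proof}

\begin{proposition}\label{prop:unplant}
We have $\e\max_\sigma H(\sigma)\ge\e_\nu\sum_ix_i-C\,\e[Y\ln Y]$.
\end{proposition}

\begin{proof}
Take the planted model, with planted genome $\sigma$. List its entries as $X'_t$, $1\le t\le N2^k$, going through the tables in increasing order. Let $\xi_t$ indicate that $\sigma$ reads entry $t$, and let $\mathcal F_t$ be generated by the entries before $t$.

Given $\sigma$ and $\mathcal F_t$, an entry $X_t'$ of table $i$ has law $\mu$ if $\xi_t=0$, and law $\mu_{\theta_i}$ if $\xi_t=1$. Here $\theta_i\in\Theta$ is determined by $\sigma$ and the earlier tables. Given $\mathcal F_t$ alone, $X'_t$ therefore has a density $h_t=1-q_t+q_tw_t$ of the form in Lemma \ref{lem:onedim}, with $q_t=\p(\xi_t=1\mid\mathcal F_t)$. By Bayes' rule,
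\[
\p(\xi_t=1\mid\mathcal F_t,X'_t)=p_t(X_t'),\qquad p_t=q_tw_t/h_t .
\]
By the chain rule for relative entropy, $\sum_t\e\Ent(h_t)$ equals the quantity $\e[Y\ln Y]$ of Section \ref{sec:moment}.

Using fresh randomness for each $t$, draw $\tilde X_t$ given $(\mathcal F_t,X'_t)$ according to the coupling of Lemma \ref{lem:onedim}. Given all $(X'_u,\tilde X_u)$ with $u<t$, the variable $\tilde X_t$ has law $\mu$. So the $\tilde X_t$ are i.i.d., and we may use them as the entries that define $H$. Moreover $\tilde X_t$ and $\xi_t$ are conditionally independent given $(\mathcal F_t,X'_t)$. Hence
\[
\e_\nu\sum_ix_i-\e H(\sigma)=\sum_t\e[\xi_t(X'_t-\tilde X_t)]=\sum_t\e[p_t(X'_t)(X'_t-\tilde X_t)]\le C\sum_t\e\Ent(h_t).
\]
Since $\max H\ge H(\sigma)$, the claim follows.
\end{proof}

\subsection{Proof of Theorem \ref{thm:rate}}

Propositions \ref{prop:plant} and \ref{prop:unplant} give \eqref{eq:lower}. By \eqref{eq:MF}, the same lower bound holds for $\e F_N(\beta)/\beta$.

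The upper bound is the standard REM estimate. For the block structure, $\e F_N(\beta)=k^{-1}\e\ln Z$, where $Z=\sum_{j\le2^k}e^{\beta W_j}$ and the $W_j$ are independent copies of a sum $W$ of $k$ independent samples from $\mu$. If these samples are drawn from $\mu_{\beta_c}$ instead, the Berry--Esseen theorem shows that $W$ falls in any unit interval with probability at most $C/\sqrt k$. Put $b=km-\ln k/(2\beta_c)$. Since $\ln2+\Lambda(\beta_c)=\beta_cm$, a change of measure gives, for all real $y$,
\[
2^k\,\p(W\ge b+y)=\e_{\mu_{\beta_c}}\bigl[e^{-\beta_c(W-km)};\,W\ge b+y\bigr]\le Ce^{-\beta_cy}.
\]
For $\beta>\beta_c$ it follows that
\begin{align*}
\p\bigl(Z\ge e^{\beta(b+y)}\bigr)&\le2^k\,\e\min\bigl(1,e^{\beta(W-b-y)}\bigr)\\
&=\int_{-\infty}^y\beta e^{\beta(z-y)}\,2^k\,\p(W\ge b+z)\,dz\le\frac{C\beta}{\beta-\beta_c}e^{-\beta_cy}.
\end{align*}
Integrating over $y\ge0$ gives $\beta^{-1}\e\ln Z\le b+C(\mu,\beta)$, which is the upper bound for $\e F_N(\beta)/\beta$. Taking $\beta=2\beta_c$ and using \eqref{eq:MF} gives \eqref{eq:upper}. \qed

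\end{document}
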